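\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HG}{\mathsf{H}}

\title{Long induced paths under every forbidden pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Order the vertices of a graph along a path of order $n$, and forbid an ordered graph $H$ among the chords of the path. How long an induced path does this force? We answer this question for every $H$, and for every finite or infinite family of forbidden ordered graphs. The answer is $\Theta(n^{1/d})$, $\Theta((\log n)^{1/d})$, $\Theta((\log n/\log\log n)^{1/d})$, $(\log\log n)^{1+o(1)}$ or $O(1)$. The case that applies and the integer $d$ can be read off from $H$.

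In particular, forbidding an ordered half-graph forces an induced path of order $\Omega(\log\log n)$. This is an exponential improvement of the bound given by the 1982 argument of Galvin, Rival, and Sands, and it is optimal up to a factor $(\log\log n)^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A long path need not contain a long induced path, as complete bipartite graphs show. The following classical theorem says that they are the only obstruction.

\begin{theorem}[Galvin, Rival, and Sands \cite{GRS}]\label{th:grs}
For each $t$ there is a function $f$ tending to infinity such that a graph with a path of order $n$ and no $K_{t,t}$ subgraph has an induced path of order at least $f(n)$.
\end{theorem}

The original proof gives roughly $f(n)=(\log\log\log n)^{1/3}$. Duron, Esperet, and Raymond \cite{I} raised this to $(\log\log n)^{1/5-o(1)}$, and Hunter, Milojevi\'c, Sudakov, and Tomon \cite{HMST} to $\Omega(\log\log n/\log\log\log n)$. In the other direction, Cou\"etoux, Defrain, and Raymond \cite{CDR}, building on \cite{DR}, constructed 2-degenerate examples whose induced paths have order $O(\log\log n\cdot\log\log\log n)$.

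The argument of \cite{GRS} finds more than a biclique. Call an ordered graph $G$ \emph{traced} if any two consecutive vertices are adjacent, and call its other edges \emph{arcs}. Let $G^\circ$ be the spanning ordered subgraph formed by the arcs. We say that $G$ \emph{avoids the pattern} $H$ if $H$ is not an ordered subgraph of $G^\circ$. The \emph{ordered half-graph} $\HG_k$ has vertices $a_1<b_1<\dots<a_k<b_k$ and edges $a_ib_j$ for $i<j$. Avoiding $\HG_k$ is enough to force a long induced path, although it allows arbitrarily large bicliques. The improvements of \cite{I,HMST} do not apply under this weaker hypothesis, and the best known bound has remained $(\log\log\log n)^{1/3-o(1)}$; see \cite[Section~4]{I}. Our first result removes a logarithm and raises the exponent to 1.

\begin{theorem}\label{th:half}
Let $k,n\ge2$. Every traced graph on $n$ vertices that avoids $\HG_k$ has an increasing induced path of order at least $\frac{\log\log n}{2\log k}$.
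\end{theorem}

Since $\HG_{2t}$ contains $K_{t,t}$, one may take $f(n)=\log\log n/(2\log 2t)$ in Theorem~\ref{th:grs}. This improves the bound of \cite{HMST}. Up to a constant factor, it equals the bound of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} for the much smaller class of $t$-degenerate graphs.

\subsection*{Forbidden patterns}

Let $\cH$ be a non-empty family of ordered graphs, each having an edge. Let $g_\cH(n)$ be the largest integer such that every $n$-vertex traced graph avoiding all members of $\cH$ has an induced path of at least that order. We write $g_H$ when $\cH=\{H\}$. It was shown in \cite{I} that many results on long induced paths in graph classes are instances of the following question, which was raised there.

\begin{question}[\cite{I}]\label{q}
How fast does $g_H$ grow for a given ordered graph $H$? Do families of patterns give rise to other growth rates?
\end{question}

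An ordered graph is \emph{one-sided} if no vertex has both a smaller and a larger neighbor. By \cite{I}, $g_H$ is unbounded exactly when $H$ is one-sided, and polynomial exactly when $H$ is a non-crossing matching. By \cite{II}, $g_H(n)\ge(\log n)^{\Omega(1)}$ exactly when $H$ is a \emph{constellation}, a star forest ordered in a certain way. For a constellation with $t$ stars the exponent obtained there is $\Omega(1/(t\log^2t))$. For all other one-sided graphs, $g_H$ was known to lie between a power of $\log\log\log n$ and $O((\log\log n)^2)$.

We show that the growth of $g_H$ is governed by one parameter, defined through two operations.
\begin{itemize}
\item An \emph{insertion} of $B$ into $A$ is an ordered disjoint union of $A$ and $B$ in which the vertices of $B$ are consecutive. Concatenation is a special case.
\item A \emph{frame} over $A$ is obtained by adding a new first vertex $u$, a new last vertex $w$, and any number of \emph{leaves}. Each leaf is placed anywhere between $u$ and $w$ and is adjacent to exactly one of them.
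\end{itemize}
Let $\cL_0$ be the class of edgeless ordered graphs, including the empty one. Let $\cL_1$ be the class of \emph{non-crossing matchings}: ordered graphs of maximum degree at most 1 with no edges $ac,bd$ such that $a<b<c<d$. For $i\ge0$, let $\cL_{i+2}$ be the smallest class that contains all frames over members of $\cL_i$ and is closed under insertions and ordered subgraphs. Non-crossing matchings are built from single edges and vertices by insertions, so $\cL_0\subseteq\cL_1\subseteq\cL_2$. By induction $\cL_i\subseteq\cL_{i+1}$ for all $i$.

The \emph{level} of $H$ is the least $i$ with $H\in\cL_i$, and is infinite if there is no such $i$. Graphs of finite level are one-sided. Up to isolated vertices they are the constellations, though we do not use this. The \emph{depth} of a non-crossing matching is its largest number of pairwise nested edges.

\begin{theorem}\label{th:main}
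Let $H$ be an ordered graph with at least one edge, and let $d\ge1$.
\begin{enumerate}
\item If $H$ has level $1$ and depth $d$, then $g_H(n)=\Theta(n^{1/d})$.
\item If $H$ has level $2d$, then $g_H(n)=\Theta\big((\log n)^{1/d}\big)$.
\item If $H$ has level $2d+1$, then $g_H(n)=\Theta\big((\log n/\log\log n)^{1/d}\big)$.
\item If $H$ is one-sided and has infinite level, then
\[\Omega(\log\log n)\le g_H(n)\le \log\log n\cdot 2^{O(\sqrt{\log\log\log n})}.\]
\item If $H$ is not one-sided, then $g_H(n)\le4$.
\end{enumerate}
\end{theorem}

Thus $g_H$ is determined up to a constant factor, except in case (4), where a factor $(\log\log n)^{o(1)}$ remains. Item (5), and item (1) for the lower bound without isolated vertices, are from \cite{I}. All our lower bounds produce increasing induced paths, while the upper bounds hold for all induced paths. The second part of Question~\ref{q} is settled as well.

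\begin{corollary}\label{cor:fam}
Let $\cH$ be a finite or infinite family as above. Choose $H\in\cH$ one-sided if possible, subject to this of least level, and, if that level is $1$, of least depth. Then $g_\cH$ satisfies the bounds of Theorem~\ref{th:main} for $H$.
\end{corollary}

\subsection*{Related work and methods}

The rates in (2) and (3) appear in work of Duron and Jacob \cite{DJ}, who found tight bounds for traced graphs whose edges split into a fixed number of non-crossing sets. Their lower bounds, in order of magnitude, follow from Theorem~\ref{th:main}; see Corollary~\ref{cor:cross}.

Our lower bounds use the path argument of Gy\'arf\'as \cite{Gy}, with intervals in place of components. For Theorem~\ref{th:half} we combine it with a refinement by types, in the spirit of Erd\H{o}s and Rado \cite{ER}, and finish with the breadth-first search of \cite{NO}. For finite levels we use induction on copies with large gaps, as in \cite{I,II}. We grow two paths towards each other, as was done for one and for two non-crossing sets in \cite{I} and \cite{DJ}. The construction for case (4) follows the scheme of \cite{DR,II,CDR}, in which a binary tree is equipped with barriers. The idea of repeating letters in a barrier so as to trap induced paths is due to \cite{CDR}. Their bound is sharper than ours when $H$ is not 2-degenerate.

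\subsection*{Organization of the paper}
Section~\ref{sec:pre} contains notation and the Gy\'arf\'as step. Theorem~\ref{th:half} is proved in Section~\ref{sec:half}. Section~\ref{sec:fin} treats finite levels, and Section~\ref{sec:inf} treats infinite level and completes the classification. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:pre}

Logarithms are binary. The \emph{order} $|G|$ of a graph or path is its number of vertices. An \emph{interval} is a set of consecutive vertices, and $v<J$ means that $v$ precedes every vertex of $J$. A path is \emph{increasing} if its vertices appear in increasing order. In a traced graph any two vertices are joined by an increasing path, and a shortest such path is induced.

An interval of a traced graph induces a traced graph that avoids every pattern avoided by the whole graph. So an upper bound on $g_\cH(n)$ only requires an example with at least $n$ vertices.

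Let $v<J$, where $J$ is a non-empty interval of a traced graph. A \emph{link} from $v$ to $J$ is a set $X\supseteq J$ of vertices larger than $v$ such that each vertex of $J$ is reached from $v$ by an increasing path in $X\cup\{v\}$. A link to $J$ is also a link to every subinterval of $J$.

\begin{lemma}\label{lem:step}
Let $X$ be a link from $v$ to $J$, and suppose that $v$ has no neighbor in $J$. Then $v$ has a neighbor $v'\in X$ with $v'<J$, and there is a link $X'\subseteq X$ from $v'$ to $J$ containing no neighbor of $v$.
\end{lemma}

\begin{proof}
Take an increasing path in $X\cup\{v\}$ from $v$ to the first vertex of $J$. Let $v'$ be the last neighbor of $v$ on it. Let $X'$ consist of $J$ and the vertices that follow $v'$ on the path.
\end{proof}

\section{Proof of Theorem \ref{th:half}}\label{sec:half}

Let $G$ be a traced graph on $n$ vertices avoiding $\HG_k$, and let $m$ be the largest order of an increasing induced path. Set $N=k^m$. We must show that $n\le2^{N^2}$, so assume otherwise. We will find an increasing path $v_1\dots v_N$ on which every vertex has at most $k$ earlier neighbors.

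Along with $v_i$ we construct an interval $J_i$ and a link $X_i$ from $v_i$ to $J_i$. Let $v_1$ be the first vertex of $G$, and let $X_1=J_1$ consist of the next $2^{N^2}$ vertices. We will have $|J_{i+1}|=|J_i|/2^{i+2}$. Since $\sum_{i=1}^{N-1}(i+2)\le N^2$, all the divisions below are exact.

At step $i<N$, the \emph{type} of a vertex of $J_i$ is its set of neighbors in $\{v_1,\dots,v_i\}$. Cut $J_i$ into $2^{i+1}$ equal intervals. At most $2^i$ of them contain the first vertex of some type. Hence one of them, say $J^*$, has the following property:
\begin{equation}\label{eq:type}
\text{each vertex of $J^*$ has the same type as some vertex of $J_i$ that precedes $J^*$.}
\end{equation}
Let $J'$ and $J''$ be the first and second halves of $J^*$.
\begin{itemize}
\item If $v_i$ has no neighbor in $J'$, call $v_i$ \emph{closed}. Set $J_{i+1}=J'$, and let $v_{i+1}$ and $X_{i+1}$ be given by Lemma~\ref{lem:step} applied to $v_i$, $X_i$ and $J'$.
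\item Otherwise call $v_i$ \emph{open}. Let $v_{i+1}$ be a neighbor of $v_i$ in $J'$, set $J_{i+1}=J''$, and let $X_{i+1}$ consist of the vertices of $J^*$ larger than $v_{i+1}$.
\end{itemize}
In both cases $\{v_{i+1}\}\cup X_{i+1}\subseteq X_i$, so $v_j\in X_{i+1}$ for all $j\ge i+2$. It follows that a closed vertex $v_i$ has no neighbor $v_j$ with $j\ge i+2$. If $v_i$ is open, then every $v_j$ with $j>i$ lies in the interval $J^*$ of step $i$. By \eqref{eq:type}, for each such $j$ some vertex strictly between $v_i$ and $v_{i+1}$ has the same neighbors as $v_j$ in $\{v_1,\dots,v_i\}$.

Suppose that some $v_j$ is adjacent to $k$ earlier open vertices $a_1<\dots<a_k$. For each $p$, the last observation gives a vertex $b_p$ that is adjacent to $a_1,\dots,a_p$ and lies strictly between $a_p$ and its successor on the path. Then $a_1<b_1<\dots<a_k<b_k$, and for $p<q$ the edge $a_pb_q$ is an arc. So $G$ contains the pattern $\HG_k$, a contradiction.

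Therefore each $v_j$ has at most $k$ earlier neighbors on the path: at most $k-1$ open ones, and possibly $v_{j-1}$. In the subgraph induced by $v_1,\dots,v_N$, every vertex is joined to $v_N$ by an increasing induced path, which has order at most $m$. Counting these paths backwards from $v_N$ gives $N\le1+k+\dots+k^{m-1}<k^m$, a contradiction.\qed

\section{Patterns of finite level}\label{sec:fin}

\subsection{Finding the patterns}

Throughout this subsection $G$ is a traced graph on $n$ vertices whose increasing induced paths have order at most $m$, where $m\ge2$.

The vertices of a copy of $H$ in an interval $I$ cut the rest of $I$ into $|H|+1$ \emph{gaps}, including the two outer ones. The copy is \emph{$s$-spaced} if each gap has at least $s$ vertices. Let $K(H)$ be the least positive integer $K$ such that, for all integers $s\ge1$, every interval with at least $Ks$ vertices contains an $s$-spaced copy of $H$. It exists because the condition is vacuous for $K>n$. The edges of a 1-spaced copy are arcs, so
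\begin{equation}\label{eq:K}
\text{if $G$ avoids $H$, then } n<K(H).
\end{equation}
Clearly $K$ does not increase when passing to an ordered subgraph, and $K(H)\le2|H|+1$ if $H$ is edgeless. Let $\widehat A$ be obtained from $A$ by adding a new first vertex and a new last vertex, joined by an edge.

\begin{lemma}\label{lem:ops}
Let $A$ and $B$ be ordered graphs.
\begin{enumerate}
\item If $H$ is their concatenation, then $K(H)\le K(A)+K(B)$.
\item If $H$ is an insertion of $B$ into $A$, then $K(H)\le K(A)K(B)$.
\item $K(\widehat A)\le4mK(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut the interval in two. For (2), take a $K(B)s$-spaced copy of $A$, and then an $s$-spaced copy of $B$ in the appropriate gap.

For (3), take an interval with at least $4mK(A)s$ vertices and remove $s$ vertices at each end. At least $3mK(A)s$ vertices remain, and an increasing path with at most $m-1$ edges joins the first of them to the last. One of its edges has at least $K(A)s$ vertices strictly between its ends. These vertices contain an $s$-spaced copy of $A$.
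\end{proof}

The next lemma provides both centers of a frame at once.

\begin{lemma}\label{lem:two}
Let $q\ge2$ and $s\ge1$ be integers. Every interval with at least $q^{2m}s+2$ vertices contains vertices $u,w$ and an interval $J$ with $u<J<w$ such that the following holds. The interval $J$ splits into $q$ intervals of equal size, at least $s$, each containing a neighbor of $u$ and a neighbor of $w$.
\end{lemma}

\begin{proof}
We maintain an interval $J$, an increasing induced path ending at a vertex $u<J$, and a link from $u$ to $J$ that contains no neighbor of any other vertex of this path. We maintain the mirror image of this structure on the right of $J$, with $w$ in the role of $u$. Initially $|J|=q^{2m}s$, both links equal $J$, and the two paths are the single vertices just before and just after $J$.

Cut $J$ into $q$ equal pieces. If some piece contains no neighbor of $u$, replace $J$ by that piece and apply Lemma~\ref{lem:step}. The resulting vertex $v'$ lies in the old link, so it extends the left induced path. It becomes the new $u$, with the new link $X'$. The structure on the right remains valid. If instead some piece contains no neighbor of $w$, proceed symmetrically.

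Each round adds a vertex to one of the two paths, so there are at most $2m-2$ rounds. When the process stops, the pieces have size at least $s$ and all of them contain neighbors of $u$ and of $w$.
\end{proof}

\begin{lemma}\label{lem:frame}
If $F$ is a frame over $A$, then $K(F)\le\big((2|F|+3)K(A)\big)^{2m+1}$.
\end{lemma}

\begin{proof}
Let $p=|F|$ and $q=(2p+3)K(A)$. Take an interval with at least $q^{2m+1}s$ vertices, remove $s$ vertices at each end, and apply Lemma~\ref{lem:two} to the rest. Let $\sigma\ge s$ be the size of the pieces of $J$. Since $|J|=K(A)(2p+3)\sigma$, the interval $J$ contains a $(2p+3)\sigma$-spaced copy of $A$. Each gap of this copy contains $2p+1$ consecutive whole pieces. Choose the leaves of $F$ that belong in this gap from the second, fourth, \dots\ of these pieces, taking a neighbor of $u$ or of $w$ as required. Together with $u$ and $w$, this gives an $s$-spaced copy of $F$.
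\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:main}(1)--(3)]
All implicit constants depend only on $H$. A non-crossing matching of depth $d$ is a concatenation of isolated vertices and of graphs $\widehat A$, where $A$ has depth at most $d-1$. By Lemma~\ref{lem:ops} and induction, it satisfies $K(H)=O(m^d)$.

In particular, $\log K(H)$ is $O(1)$ for $H\in\cL_0$ and $O(\log m)$ for $H\in\cL_1$. Each member of $\cL_{i+2}$ is obtained from finitely many frames over members of $\cL_i$ by insertions and taking subgraphs. So Lemmas~\ref{lem:ops} and~\ref{lem:frame} give, by induction on $d$,
\[
\log K(H)=O(m^d)\ \text{ for }H\in\cL_{2d},\qquad \log K(H)=O(m^d\log m)\ \text{ for }H\in\cL_{2d+1}.
\]
If $G$ avoids $H$, the three lower bounds on $m$ follow from \eqref{eq:K}.
\end{proof}

\subsection{Constructions}

A path $Q$ in a traced graph is \emph{arc-induced} if every arc with both ends in $Q$ is an edge of $Q$. Induced paths are arc-induced. Let $\lambda(G)$ be the largest order of an arc-induced path in $G$.

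Our graphs are built from nested \emph{cells}. A cell of height 0 is a single vertex, called its \emph{own vertex}. A cell of height $h+1$ is an interval consisting of some own vertices and some cells of height $h$, its \emph{children}. Its first and last vertices are own vertices joined by an arc. No arc has exactly one end in a cell, so at most two edges leave a cell, one at each extremity. If an arc-induced path meets a cell but has no end in it, then it runs from one extremity to the other. In positive height it must do so along the arc. Hence it contains no other vertex of the cell.

Let $Q$ be an arc-induced path in a cell of height $h$, and let $Z_0$ be the smallest cell containing $Q$. Call a cell \emph{active} if it is contained in $Z_0$ and contains an end of $Q$. There are at most $2h+2$ active cells, and by the above,
\begin{equation}\label{eq:act}
\begin{gathered}
\text{each vertex of $Q$ is an own vertex of an active cell,}\\
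\text{or an extremity of an inactive child of an active cell.}
\end{gathered}
\end{equation}

For $b\ge2$, let $T(b,h)$ be the cell of height $h$ in which every cell of positive height has two own vertices and $b$ children. Then $T(b,h)^\circ$ is a non-crossing matching of depth $h$, and \eqref{eq:act} gives
\begin{equation}\label{eq:T}
|T(b,h)|\ge b^h,\qquad \lambda(T(b,h))\le(2h+2)(2b+2).
\end{equation}

\begin{lemma}\label{lem:up}
Let $Y$ be a non-empty traced graph with $Y^\circ\in\cL_i$, and let $m\ge1$. There is a traced graph $F$ with
\[F^\circ\in\cL_{i+2},\qquad |F|\ge|Y|^m,\qquad \lambda(F)\le90\lambda(Y)+64(m+1).\]
\end{lemma}

\begin{proof}
Let $y_1<\dots<y_s$ be the vertices of $Y$. Let $F_0$ be a single vertex, and let $F_{h+1}$ be the traced graph whose vertices are, in order,
\[
a,\ u,\ F_h,\ S_1,\ F_h,\ S_2,\ \dots,\ F_h,\ S_s,\ F_h,\ w,\ b,
\qquad\text{where } S_j=(y_j^{--},y_j^-,y_j,y_j^+,y_j^{++}).
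\]
The copies of $F_h$ are its children. Call $y_j^-,y_j^+$ \emph{inner} vertices and $y_j^{--},y_j^{++}$ \emph{outer} vertices. Besides the arcs of the children, the arcs are $ab$, the arcs of $Y$ on $y_1,\dots,y_s$, an arc from $u$ to each inner vertex, and an arc from $w$ to each outer vertex.

Set $F=F_m$. Then $|F|\ge s^m$. The graph $F_{h+1}^\circ$ is obtained by inserting copies of $F_h^\circ$ into a frame over $Y^\circ$, and inserting the result into the edge $ab$. Hence $F^\circ\in\cL_{i+2}$.

Let $Q$ be an arc-induced path in $F$, and let $Z$ be an active cell of positive height. We use the notation above for the own vertices of $Z$. Let $n_Z$ be the number of vertices $y_j$ of $Z$ that lie on $Q$.

\smallskip
\emph{(a) We have $n_Z\le3\lambda(Y)$.} The graph $Q-\{u,w\}$ has at most three components, and any component containing some $y_j$ lies between $u$ and $w$. Two vertices of $Y$ visited successively by such a component are either joined by an arc of $Y$ or consecutive in $Y$. So the vertices of $Y$ that it visits form an arc-induced path of $Y$.

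\smallskip
\emph{(b) If $Z\ne Z_0$ and no own vertex of $Z$ is an end of $Q$, then $n_Z=0$.} Suppose that $n_Z>0$. As $Q$ leaves $Z$, it contains $u$ or $w$. If it contains $u$, take a maximal subpath of $Q$ within $\{y_1,\dots,y_s\}$. This subpath is flanked on $Q$ by two inner vertices. Their arcs to $u$ must be edges of $Q$, which closes a cycle. If $Q$ contains $w$ but not $u$, take a maximal subpath consisting of vertices $y_j$ and inner vertices. It is flanked by two outer vertices, and their arcs to $w$ close a cycle.

\smallskip
\emph{(c) The path $Q$ contains at most $5n_Z+16$ own vertices of $Z$.} Call $\{y_j^-,y_j^{--}\}$ and $\{y_j^+,y_j^{++}\}$ the \emph{gates} of $y_j$. Inner and outer vertices have degree 3. So if $Q$ meets a gate of $y_j$ but misses $y_j$, this gate contains an end of $Q$ or a vertex next to $u$ or $w$ on $Q$. Thus $Q$ meets at most $2n_Z+6$ gates, and contains at most $4+n_Z+2(2n_Z+6)$ own vertices.

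\smallskip
By (a) and (b), the sum of the $n_Z$ is at most $9\lambda(Y)$. By (c), $Q$ contains at most $45\lambda(Y)+16(2m+2)$ own vertices of active cells. By \eqref{eq:act}, every other vertex of $Q$ lies in a child of an active cell and is next on $Q$ to an own vertex of that cell. Each own vertex has at most one neighbor in the children of its cell. So $|Q|$ is at most twice this bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:main}(1)--(3)]
Let $m\ge2$. Deleting the two extremities of $T(m,d)$ leaves a traced graph with at least $m^d$ vertices whose arcs form a non-crossing matching of depth $d-1$. By \eqref{eq:T}, its induced paths have order $O(m)$. This proves (1).

Let $Y_0$ be the path on $m$ vertices, let $Y_1=T(2,m)$, and let $Y_{i+2}$ be obtained from $Y_i$ by Lemma~\ref{lem:up}. Then $Y_i^\circ\in\cL_i$, and $\lambda(Y_i)=O(m)$ for fixed $i$. Moreover,
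\[\log|Y_{2d-1}|\ge m^d,\qquad \log|Y_{2d}|\ge m^d\log m.\]
The graph $Y_i$ avoids every pattern of level greater than $i$. For (2) and (3), use $Y_{2d-1}$ and $Y_{2d}$ respectively, with $m$ least such that the corresponding bound above is at least $\log n$.
\end{proof}

\subsection*{Applications}

Adding a star whose center is a new first or last vertex produces a subgraph of a frame, and so raises the level by at most 2. A constellation with $t$ stars is built by such additions and by concatenations \cite{II}, so it has level at most $2t$. Its exponent is therefore at least $1/t$, instead of $\Omega(1/(t\log^2t))$.

Levels are often easy to compute exactly. Let $M_k$ be the matching formed by $k$ pairwise crossing edges, for which \cite{I} gives $g_{M_k}(n)=\Omega((\log n)^{1/(k-1)})$.

\begin{corollary}\label{cor:cross}
The graph $M_k$ has level $k$. Hence, for $d\ge1$,
\[g_{M_{2d}}(n)=\Theta\big((\log n)^{1/d}\big),\qquad g_{M_{2d+1}}(n)=\Theta\big((\log n/\log\log n)^{1/d}\big).\]
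\end{corollary}

\begin{proof}
For $k\ge2$, the graph $M_k$ is a frame over $M_{k-2}$, so $M_k\in\cL_k$. An insertion creates no crossing between its two parts, and a frame adds at most two edges to any set of pairwise crossing edges. So members of $\cL_i$ have at most $i$ pairwise crossing edges.
\end{proof}

A traced graph whose edges split into $k-1$ non-crossing sets avoids $M_k$. So the lower bounds of \cite{DJ} hold, in order of magnitude, under the weaker assumption that no $k$ arcs cross pairwise. The upper bounds in Corollary~\ref{cor:cross} also follow from \cite{DJ}.

\section{Patterns of infinite level}\label{sec:inf}

The upper bound in Theorem~\ref{th:main}(4) comes from the following construction.

\begin{theorem}\label{th:con}
Let $c\ge1$ be an integer and let $d=2^{c^2}$. There is a traced graph $G$ with at least $2^{2^d}$ vertices such that $G^\circ$ has finite level and every induced path of $G$ has order $O(c\,4^cd)$. The implicit constant is absolute.
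\end{theorem}

Set $r=2^c$, so that $d=r^c$. The graph follows a binary tree, and its nodes are separated by corridors that spell factors of a fixed word. An induced path will project to a route in this word, and the word is designed to trap such routes.

\subsection{The word}

The \emph{letters} are $0,\dots,d-1$. A \emph{block} is a set of letters of the form $\{ar^e,\dots,(a+1)r^e-1\}$ with $0\le e\le c$. Set $W(\{j\})=j$. A larger block $B$ splits into $r$ \emph{sub-blocks} $B_1<\dots<B_r$ of equal size, and we set
\[W(B)=W(B_r)\cdots W(B_2)\,W(B_1)\,W(B_1)\,W(B_2)\cdots W(B_r).\]
Let $W=W(\{0,\dots,d-1\})$, and let $\ell=2^cd$ be its length.

By induction, $W(B)$ is a palindrome in which the last occurrences of the letters come in increasing order. Let $f_j$ and $p_j$ be the first and last positions of the letter $j$ in $W$. Then
\[f_{d-1}<\dots<f_0\le\ell/2<p_0<\dots<p_{d-1},\qquad f_j+p_j=\ell+1.\]
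Every occurrence in $W$ of a letter of $B$ lies in one of the \emph{copies} of $W(B)$ produced by the recursion. For letters $i>j$, let $B(i,j)$ be the smallest block containing both.

A \emph{route} is a sequence of positions of $W$. Each step goes to an adjacent position, or is a \emph{jump} to a position with the same letter, possibly the same position.

\begin{lemma}\label{lem:word}
Let $i>j$ be letters.
\begin{enumerate}
\item If a route visits $j$, avoids $i$, and jumps only at letters smaller than $i$, then all its letters lie in $B(i,j)$.
\item Suppose that a route starts at $j$, ends at $i$, visits neither letter in between, and jumps only at letters smaller than $j$. Then it visits no letter smaller than $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B(i,j)$ and $x\in B$. Call a position \emph{$x$-enclosed} if it lies strictly between the first and the last $x$ of a copy of $W(B)$. Every occurrence of a letter of $B$ smaller than $x$ is $x$-enclosed. Consider a route that avoids $x$ and jumps only at letters smaller than $x$. Each of its steps, taken in either direction, leads from an $x$-enclosed position to an $x$-enclosed position. So if it visits a letter of $B$ smaller than $x$, all its positions are $x$-enclosed. With $x=i$ this proves (1).

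For (2), suppose that the route visits a letter $k<j$. By (1), applied to the route without its last position, $k\in B$. Now apply the observation with $x=j$ to the route without its first position. It shows that the last position is $j$-enclosed. But $i$ lies in a later sub-block of $B$ than $j$, so it does not occur between the first and the last $j$ of $W(B)$.
\end{proof}

\subsection{The graph}

Take the complete binary tree whose root has depth 1 and whose leaves have depth $2^d-1$. We call its vertices \emph{nodes}. Let $t(x)$ be the depth of $x$. The \emph{rank} $\rho(x)$ is the largest integer $j$ such that $2^j$ divides $t(x)$; it is a letter. A node $x$ \emph{governs} $z$ if $z$ is in the subtree rooted at $x$ and $t(z)<t(x)+2^{\rho(x)}$. In particular, $x$ governs itself. The following facts are immediate.
\begin{itemize}
\item[(G1)] If $x$ governs $z\ne x$, then $\rho(z)<\rho(x)$, and $x$ governs every node governed by $z$. Consequently, the ranks of the nodes governing a given node strictly decrease with depth.
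\item[(G2)] If $x$ governs the parent of $y$ but not $y$, then $\rho(y)>\rho(x)$.
\end{itemize}

Each node $x$ has four vertices: two \emph{centers} $u_x,w_x$ and two \emph{guards} $g_x,g'_x$. We define a sequence of vertices $I(x)$. For a leaf $x$, it is $u_x,g_x,w_x,g'_x$. If $x$ has children $y$ and $y'$, it is
\[u_x,\ C(x,y),\ I(y),\ C(y,y'),\ I(y'),\ C(y',x),\ g_x,\ w_x,\ g'_x.\]
Here $C(a,b)$ is a sequence of \emph{beads}, one for each position of $W$ from $f_{\rho(a)}$ to $p_{\rho(b)}$. A bead consists of three consecutive vertices, a \emph{middle} vertex and two \emph{side} vertices, and it carries the letter of its position. We call $C(x,y)$, $C(y,y')$ and $C(y',x)$ the \emph{corridors of $x$}.

A bead in a corridor of $z$ \emph{belongs to} $x$ if $x$ governs $z$ and the letter of the bead is $\rho(x)$. By (G1), a bead belongs to at most one node. Let $G$ be the traced graph on $I(\mathrm{root})$ with the following further edges, for each node $x$:
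\begin{itemize}
\item $u_x$ is joined to $g_x$, to $g'_x$, and to both side vertices of every bead belonging to $x$;
\item $w_x$ is joined to the middle vertex of every bead belonging to $x$.
\end{itemize}
There are $2^{2^d-1}-1$ nodes, so $|G|\ge2^{2^d}$.

The graph $G^\circ$ is a star forest. In its subgraph induced by $I(x)$, the first vertex $u_x$ is the center of a star. After this star is deleted, the last vertex $w_x$ is the center of a star. After both are deleted, what remains is a subgraph of a concatenation of isolated vertices and the graphs induced by $I(y)$ and $I(y')$. Each of the two stars raises the level by at most 2. By induction, $G^\circ$ has finite level.

\subsection{From induced paths to walks}

Identify each node with the set of its four vertices. Nodes and beads are called \emph{sites}. They partition $V(G)$, and two sites are \emph{adjacent} if an edge joins them. By construction:
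\begin{itemize}
\item[(A1)] A node $x$ is adjacent only to beads, and these all have letter $\rho(x)$.
\item[(A2)] A node adjacent to a corridor of $z$ either governs $z$, or is a child of $z$ and is adjacent only to an end bead of that corridor.
\end{itemize}
From (A2) and (G1) we obtain:
\begin{itemize}
\item[(A3)] If $x$ governs $y\ne x$, then in any corridor adjacent to $y$, all beads with letter $\rho(x)$ belong to $x$.
\end{itemize}

A \emph{walk} is a sequence of sites in which successive entries are adjacent. A \emph{stretch} is a maximal sequence of successive beads in it. A walk is \emph{good} if:
\begin{itemize}
\item[(W1)] no node occurs twice, and each stretch runs monotonically along a corridor;
\item[(W2)] whenever a node $x$ occurs, each occurrence of a bead belonging to $x$ comes immediately before or after $x$.
\end{itemize}
Subwalks and reversals of good walks are good, and a stretch has at most $\ell$ entries. By (A1), the beads of a good walk trace a route, with a jump at letter $\rho(x)$ when the walk passes through a node $x$.

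\begin{lemma}\label{lem:walk}
For every induced path $Q$ of $G$ there is a good walk with at least $|Q|/4-4$ entries.
\end{lemma}

\begin{proof}
A \emph{visit} is a maximal subpath of $Q$ within one site. Discard the first two and the last two visits, and list the sites of the others. Each retained visit has at least two vertices of $Q$ on either side. The corridors induce pairwise non-adjacent paths in $G$, so stretches are monotone.

The two guards of $x$ are non-adjacent, and each has at most one neighbor outside $x$. So a retained visit to $x$ contains $u_x$ or $w_x$. We claim that if it contains $w_x$, then $u_x\notin Q$. Otherwise, consider the two vertices following $w_x$ on $Q$, on the side away from $u_x$. Either the first is a guard of $x$, or the first is the middle vertex of a bead belonging to $x$ and the second is a side vertex of that bead. In both cases one of them is adjacent to $u_x$, which is impossible as $Q$ is induced. This proves the claim, and (W1) follows.

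Now suppose that $x$ occurs in the walk, and consider a retained visit to a bead belonging to $x$. It contains a side vertex, since the middle vertex has only one neighbor outside the bead. If the retained visit to $x$ contains $u_x$, this side vertex is next to $u_x$ on $Q$. Otherwise that visit contains $w_x$, and $u_x\notin Q$. The side vertex then has at most two available neighbors, so the middle vertex is also in the visit, and it is next to $w_x$ on $Q$. This proves (W2).
\end{proof}

\subsection{Bounding good walks}

In the next two lemmas, walks start and end at nodes. A good walk starting at $x$ is a \emph{descent} if all its nodes lie in the subtree of $x$. It is \emph{confined} if $x$ governs all its nodes.

\begin{lemma}\label{lem:conf}
Let $D$ be a good walk whose first node has minimum depth among its nodes. Then a confined walk can be obtained by deleting at most $4\ell$ initial entries of $D$.
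\end{lemma}

\begin{proof}
By (A2), two successive nodes of $D$ are siblings, or one is an ancestor of the other. So $D$ can leave the subtree of its first node only by moving from that node to its sibling. By (W1), this can only be the first move, and $D$ then stays in the subtree of the sibling. After deleting at most $\ell+1$ entries, we may therefore assume that $D$ is a descent. Let $x$ be its first node.

\smallskip
\emph{Claim. If $D$ is not confined, then its second node $y$ satisfies $\rho(y)>\rho(x)$, the first stretch has $p_{\rho(y)}-p_{\rho(x)}+1$ beads, and the part of $D$ starting at $y$ is a descent.}

\smallskip
Let $y$ be the first node of $D$ not governed by $x$, and let $x'$ be the preceding node. The stretch between them lies in a corridor of some node $z$. As $y$ is deeper than $x'$, (A2) shows that $x'$ governs $z$. Hence $x$ governs $z$ by (G1). Thus $y$ is deeper than $z$, so it is a child of $z$. By (G2), $\rho(y)>\rho(x)$.

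Consider either corridor of $z$ adjacent to $y$, and let $\beta$ be its bead with letter $\rho(x)$ closest to $y$. This bead has position $p_{\rho(x)}$ or $f_{\rho(x)}$, and it belongs to $x$. The beads between $\beta$ and $y$ have letters larger than $\rho(x)$. By (G1), they can belong only to proper ancestors of $x$. So they are adjacent to no node of $D$ other than $y$. It follows that a stretch in this corridor that comes just before or after $y$ must contain $\beta$. By (W2), this occurrence of $\beta$ is the second entry of $D$. Hence $y$ is the second node, the first stretch has the stated length, and the stretch after $y$ is not in a corridor of $z$.

Suppose that $D$ later leaves the subtree of $y$, reaching a node $y'$ through a corridor of $z'$. By (A2) and the previous sentence, $z'$ is in the subtree of $y$, and $y'$ is a proper ancestor of $y$ that governs $z'$. Since $y'$ is in the subtree of $x$, it is governed by $x$. By (G1), $x$ governs $z'$, and hence also $y$. This contradiction proves the claim.

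Apply the claim repeatedly until the remaining walk is confined. The ranks increase, so the numbers of deleted entries telescope to at most $\ell+2d\le2\ell$. In total we have deleted at most $3\ell+1$ entries.
\end{proof}

\begin{lemma}\label{lem:bound}
A confined walk has at most $10rc\ell+1$ entries.
\end{lemma}

\begin{proof}
By (G1), (A3) and (W2), a confined walk starting at $x$ has the following property:
\begin{equation}\label{eq:avoid}
\text{it jumps only at letters smaller than $\rho(x)$, and only its first bead has letter $\rho(x)$.}
\end{equation}
Let $D_1$ be the given walk. Given a confined walk $D_i$ with first node $x_i$ and at least one other node, choose $y_i$ of minimum depth among its other nodes. Apply Lemma~\ref{lem:conf} to the part of $D_i$ starting at $y_i$, and let $D_{i+1}$ be the resulting confined walk. The process stops with a walk $D_k$ consisting of a single node $x_k$. Set $\rho_i=\rho(x_i)$. By (G1), $\rho_1>\dots>\rho_k$.

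\smallskip
\emph{There are few stages.} For $i\le k-2$, the route of $D_{i+1}$ visits $\rho_{i+1}$ and $\rho_{i+2}$. By \eqref{eq:avoid} for $D_i$, it avoids $\rho_i$ and jumps only at smaller letters. So $\rho_{i+2}\in B(\rho_i,\rho_{i+1})$ by Lemma~\ref{lem:word}(1). The blocks $B(\rho_i,\rho_{i+1})$, for $i<k$, therefore form a decreasing chain, which has at most $c$ distinct members. While the block stays the same, each successive $\rho_i$ lies in an earlier sub-block of it. So each block occurs at most $r-1$ times, and $k\le rc$.

\smallskip
\emph{Each stage is short.} Let $i<k$, and let $x'$ be the second node of $D_i$. Apply Lemma~\ref{lem:conf} to the walk that follows $D_i$ backwards from $y_i$ to $x'$. After at most $4\ell$ entries are deleted, it is a confined walk from some node $z$ to $x'$. We claim that $z=x'$.

Suppose not, and consider the route obtained by following $D_i$ backwards from $z$ to $x_i$. It starts at $\rho(z)$ and ends at $\rho_i>\rho(z)$. It jumps only at letters smaller than $\rho(z)$, and it visits $\rho(x')<\rho(z)$. By \eqref{eq:avoid}, it visits $\rho_i$ only at its end. Each of its stretches is adjacent to a node that is governed by $z$ and differs from $z$; for the last stretch this node is $x'$. So by (A3) and (W2), it visits $\rho(z)$ only at its start. This contradicts Lemma~\ref{lem:word}(2).

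Thus the entries of $D_i$ before $x_{i+1}$ are $x_i$, one stretch, at most $4\ell$ entries from $x'$ up to $y_i$, and at most $4\ell$ further entries. There are at most $10\ell$ of them, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:con}]
It remains to bound the order of an induced path $Q$. Take the good walk given by Lemma~\ref{lem:walk}. If it has no node, it has at most $\ell$ entries. Otherwise delete the beads before its first node and after its last node, and cut it at a node of minimum depth. Lemmas~\ref{lem:conf} and~\ref{lem:bound} apply to both halves, one of them reversed. Hence $|Q|=O(rc\ell)=O(c\,4^cd)$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(4) and (5)]
Let $H$ be one-sided, with $h\ge2$ vertices. Map its $i$-th vertex to $a_i$ if it has no smaller neighbor, and to $b_i$ otherwise. This embeds $H$ in $\HG_h$. So $g_H(n)\ge\log\log n/(2\log h)$ by Theorem~\ref{th:half}.

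For the upper bound in (4), let $n$ be large and let $c$ be least with $2^{c^2}\ge\log\log n$. Then $c=O(\sqrt{\log\log\log n})$ and $d=2^{c^2}\le4^c\log\log n$. The graph of Theorem~\ref{th:con} has at least $n$ vertices and avoids every pattern of infinite level. Its induced paths have order $O(c\,16^c\log\log n)$.

For (5) we use the example of \cite{I}. On $\{1,\dots,n\}$, join an odd $i$ to an even $j$ whenever $i\le j+1$. This graph is traced, and its arcs form a one-sided graph. It is bipartite with nested neighborhoods on each side, so it has no induced matching with two edges. Hence it has no induced path of order 5.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fam}]
We have $g_\cH\ge g_H$. In the five cases of Theorem~\ref{th:main}, the arcs of the graph giving the upper bound form, respectively, a non-crossing matching of depth $d-1$, a member of $\cL_{2d-1}$, a member of $\cL_{2d}$, a graph of finite level, and a one-sided graph. Each of these classes is closed under ordered subgraphs. By the choice of $H$, the relevant class contains no member of $\cH$. So the same graph avoids all of $\cH$.
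\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{th:main} leaves a factor $2^{O(\sqrt{\log\log\log n})}$ undetermined in case (4). Do all one-sided patterns of infinite level have the same order of growth? In cases (1)--(3), restricting to increasing induced paths changes the answer by at most a constant factor. We do not know whether this is also true in case (4).

Our lower bounds find patterns as subgraphs, with no control over the other edges between their vertices. It would be interesting to have a similar classification when ordered graphs are forbidden as induced subgraphs. This could be a step towards the problem, raised in \cite{I}, of describing all hereditary classes in which long paths force induced paths of polynomial or polylogarithmic order.

\end{document}
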